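\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim) \emph{#1}\par\medskip}

\title[Grid theorem for graphs excluding a cactus]{Grid theorem for graphs excluding\\ induced subdivisions of a cactus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{cactus} is a graph in which no edge lies in two cycles. Which induced subgraphs cause large treewidth once the induced subdivisions of a given cactus are forbidden? Alecu, Chudnovsky, Hajebi and Spirkl answered this for two kinds of cacti: cycles sharing one vertex (pinched graphs) and disjoint cycles (perforated graphs).

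We answer it for every cactus $H$. A graph of large treewidth with no induced subdivision of $H$ contains a large complete graph, a large complete bipartite graph, a large subdivided wall or its line graph, or a large constellation. This rests on a new theorem about minors: every graph with a sufficiently large complete minor has a large clique, a large complete bipartite induced minor, or an induced subdivision of $H$.

Among triangle-free graphs $H$ with no two adjacent vertices of degree at least three, both statements hold only for cacti. For such $H$ we also determine exactly when constellations can be replaced by the arrays of the pinched grid theorem, and exactly when they can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
All graphs are finite and simple, and $\N=\{1,2,\ldots\}$. A graph \emph{contains} $H$ if one of its induced subgraphs is isomorphic to $H$. We identify vertex sets with the subgraphs they induce, and paths are always induced. Two disjoint sets \emph{touch} if some edge joins them, and are \emph{anticomplete} otherwise.

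By the Grid Theorem of Robertson and Seymour \cite{RS}, large treewidth forces a subdivision of the $t$-by-$t$ wall $W_{t\times t}$ as a subgraph. An induced version has to allow at least the \emph{$t$-basic obstructions}: $K_t$, $K_{t,t}$, the subdivisions of $W_{t\times t}$, and their line graphs. A graph containing none of these is \emph{$t$-clean}. A class is \emph{clean} if, for each $t$, its $t$-clean members have bounded treewidth.

The known reasons for a class not to be clean are of two kinds. The first is easy to describe. An \emph{$(s,l)$-constellation} $(S,\mc L)$ consists of a stable set $S$ of size $s$ and a set $\mc L$ of $l$ pairwise anticomplete paths disjoint from $S$, such that each vertex of $S$ has a neighbor in each path. (These are the plain constellations of \cite{XII}.) Its treewidth is at least $\min\{s,l\}$. A sequence $x_1,\ldots,x_s$ of vertices is \emph{aligned} on a path $L$ if each $x_i$ has a neighbor in $L$ and, for some orientation of $L$, all neighbors of $x_i$ strictly precede all neighbors of $x_j$ whenever $i<j$. An \emph{$s$-array} is an $(s,s)$-constellation in which one ordering of $S$ is aligned on every path. It is an \emph{$(s,h)$-array} if, along each path, consecutive neighbors of each vertex of $S$ are at distance less than $h$. Arrays generalize a construction of Pohoata \cite{Pohoata} and Davies \cite{Davies}.

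The second kind consists of the \emph{layered wheels} of Sintiari and Trotignon \cite{ST} and their relatives \cite{ABBT,CFHSW}. These have large complete minors but no large complete bipartite induced minor, and no general description of them is known. So the main difficulty in proving a grid theorem for a hereditary class is to rule out obstructions of this kind.

Alecu, Chudnovsky, Hajebi and Spirkl did so for pinched graphs. Let $\mc G_H$ be the class of graphs containing no subdivision of $H$. When $H$ consists of $c$ cycles of length $h+2$ glued at one vertex, the members of $\mc G_H$ are called \emph{$(c,h)$-pinched}.

\begin{theorem}[Alecu, Chudnovsky, Hajebi, Spirkl \cite{XII}]\label{thm:pinched}
For all $c,h,s,t\in\N$, a $t$-clean $(c,h)$-pinched graph contains an $(s,h)$-array as soon as its treewidth is large enough.
\end{theorem}

The same authors treated disjoint unions of cycles \cite{IX} and, with Abrishami, disjoint unions of subdivided stars \cite{VII}. Call a vertex of degree at least three a \emph{branch vertex}. In all three results, each component of $H$ has at most one branch vertex. Chudnovsky, Hajebi and Spirkl later proved that constellations account for all obstructions with large complete bipartite induced minors, apart from the basic ones \cite{XVI}. They also found arbitrary forests, as induced minors, in obstructions of the second kind:

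\begin{theorem}[Chudnovsky, Hajebi, Spirkl \cite{XVIII}]\label{thm:forest}
For every forest $H$ and every $t\in\N$, each graph of sufficiently large pathwidth contains $K_{t+1}$ or has $K_{t,t}$ or $H$ as an induced minor.
\end{theorem}

Building on this, Bonnet, Duhamel and Hickingbotham \cite{BDH} determined the forests whose exclusion as induced minors bounds pathwidth in graphs with no $K_{t,t}$ subgraph.

\subsection{Results}
A \emph{cactus} is a graph, possibly disconnected, in which no edge lies in two cycles (induced or not). We prove a grid theorem for $\mc G_H$ whenever $H$ is a cactus.

\begin{theorem}\label{thm:grid}
For every cactus $H$ and all $s,t\in\N$, each graph in $\mc G_H$ of sufficiently large treewidth contains a $t$-basic obstruction or an $(s,s)$-constellation.
\end{theorem}

The new ingredient is the following statement, in which walls play no part.

\begin{theorem}\label{thm:minor}
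For every cactus $H$ and every $t\in\N$, there is $m\in\N$ such that each graph with a $K_m$ minor contains $K_{t+1}$, contains a subdivision of $H$, or has $K_{t,t}$ as an induced minor.
\end{theorem}

Unlike in Theorem~\ref{thm:forest}, here $H$ may have cycles, and each vertex of $H$ is represented by a single vertex.

Call $H$ \emph{loose} if it has no triangle and no two adjacent branch vertices. Every graph becomes loose when all its edges are subdivided. For loose $H$, Theorems~\ref{thm:grid} and~\ref{thm:minor} hold only if $H$ is a cactus. Our main result, Theorem~\ref{thm:main}, also characterizes the loose graphs $H$ for which arrays are the only non-basic obstructions needed in $\mc G_H$, and those for which $\mc G_H$ is clean. Theorem~\ref{thm:pinched} follows from it.

The proof of Theorem~\ref{thm:minor} works with \emph{rigid linkages}: very many disjoint paths whose union holds only few pairwise anticomplete paths between the same two sets of ends. This notion, and the idea of passing rigidity on to smaller pieces, come from the rigid seedlings of \cite{XVIII}. We add two operations. The first splits off an initial part of a rigid linkage, so that this part and a remaining linkage are both rigid and have almost no edges between them. The second travels along an induced path to a single vertex whose neighbors start a new rigid linkage. Together they grow trees. To close a cycle, we grow many anticomplete copies of the unclosed graph, and rigidity forces two of their continuations to touch.

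Section~\ref{sec:tools} collects the results we quote. Section~\ref{sec:main} states the main result and proves its negative half. Constellations are analyzed in Section~\ref{sec:deal}, the two operations occupy Sections~\ref{sec:split} and~\ref{sec:broom}, and Theorem~\ref{thm:minor} is proved in Section~\ref{sec:cactus}. Section~\ref{sec:end} assembles the pieces.

\section{Induced minors}\label{sec:tools}

Connected sets are non-empty. The \emph{interior} of a path is the path without its ends. We write $N[x]$ for the closed neighborhood of $x$, and $V(\mc P)$ for the union of a family $\mc P$ of sets. A graph has $K_{t,t}$ as an \emph{induced minor} if it has two families of $t$ pairwise anticomplete connected sets, with all $2t$ sets disjoint, such that each set of one family touches each set of the other. As in \cite{XVIII}, a graph is \emph{$t$-tidy} if it does not contain $K_{t+1}$ and does not have $K_{t,t}$ as an induced minor.

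A constellation $(S,\mc L)$ is \emph{$d$-ample}, where $d\in\N$, if every subpath of a member of $\mc L$ that includes neighbors of two distinct vertices of $S$ has more than $d$ vertices. In particular, no vertex of $V(\mc L)$ then has two neighbors in $S$.

\begin{theorem}[Aboulker, Adler, Kim, Sintiari, Trotignon \cite{AAKST}]\label{thm:aakst}
For all $m,t\in\N$, every $t$-clean graph of sufficiently large treewidth has a $K_m$ minor.
\end{theorem}

\begin{theorem}[Chudnovsky, Hajebi, Spirkl; see Theorem 2.3 in \cite{XVI}]\label{thm:xvi}
For all $d,l,s,t\in\N$, there is $t'\in\N$ such that every $t$-clean graph with $K_{t',t'}$ as an induced minor contains a $d$-ample $(s,l)$-constellation.
\end{theorem}

\begin{theorem}[Gartland, Korhonen, Lokshtanov \cite{GKL}; Hendrey, Norin, Steiner, Turcotte \cite{HNST}]\label{thm:menger}
For every $\Delta\in\N$ there is $C\in\N$ such that the following holds for all $n\in\N$. If a graph of maximum degree at most $\Delta$ has $Cn$ disjoint paths from a set $X$ to a set $Y$, then it has $n$ pairwise anticomplete paths from $X$ to $Y$.
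\end{theorem}

\begin{theorem}[K\"uhn, Osthus \cite{KO}]\label{thm:ko}
For every graph $F$ and every $r\in\N$, each graph of sufficiently large average degree has a $K_{r,r}$ subgraph or contains a subdivision of $F$.
\end{theorem}

By Ramsey's theorem and Theorem~\ref{thm:ko} with $F=K_{t,t}$, all $t$-tidy graphs are $d$-degenerate for some $d=d(t)$. We also need a routine lemma. Its function $\rho$ is used throughout, with $t$ understood.

\begin{lemma}\label{lem:ramsey}
For all $m,t\in\N$, there is $\rho=\rho(m)\in\N$ such that the following hold in every $t$-tidy graph.
\begin{enumerate}[\rm (a)]
\item Let $X_1,Y_1,\ldots,X_\rho,Y_\rho$ each be connected or empty, with the sets $X_i\cup Y_i$ pairwise disjoint. Suppose that the $X_i$ are pairwise anticomplete, and that the $Y_i$ are pairwise anticomplete or all have size at most one. Then $m$ of the sets $X_i\cup Y_i$ are pairwise anticomplete.
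\item Let each of $\mc F_1,\ldots,\mc F_m$ be a family of $\rho$ pairwise anticomplete connected sets, with all $m\rho$ sets disjoint. Then there are pairwise anticomplete sets $F_1\in\mc F_1,\ldots,F_m\in\mc F_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), as there is no $K_{t+1}$, Ramsey's theorem reduces the second case to the first. Color a pair $i<j$ red if $X_i$ touches $Y_j$, otherwise blue if $Y_i$ touches $X_j$, and otherwise green. A red or blue clique of size $2t$ gives $K_{t,t}$ as an induced minor. So for large $\rho$ there is a green clique of size $m$.

For (b), apply the bipartite Ramsey theorem to each pair of families in turn. For large $\rho$ this leaves $t$ sets in each family such that, between any two families, either all pairs touch or none do. Tidiness excludes the first alternative.
\end{proof}

\section{Cacti and constellations}\label{sec:main}

A \emph{center} of a graph $H$ is a vertex $v$ such that each component of $H\setminus\{v\}$ is a tree with at most one branch vertex of $H$. Equivalently, $v$ belongs to every cycle and to every path between two branch vertices. A \emph{petal} of $v$ is a component of $H\setminus\{v\}$ that includes a neighbor of $v$. A petal is \emph{branched} if it includes a branch vertex of $H$, and \emph{heavy} if it is branched or includes two neighbors of $v$.

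We say that $H$ \emph{forces constellations} if, for all $s,t\in\N$, every $t$-clean graph in $\mc G_H$ of sufficiently large treewidth contains an $(s,s)$-constellation. It \emph{forces arrays} if the same holds with an $s$-array. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $H$ be a non-null graph.
\begin{enumerate}[\rm (a)]
\item If $H$ is a cactus, then $H$ forces constellations.
\item If $H$ is a cactus and has a center with at most two branched petals, then $H$ forces arrays.
\item If $H$ is a cactus and has a center with at most two heavy petals, then $\mc G_H$ is clean.
\end{enumerate}
If $H$ is loose, then the converses of {\rm (a)}, {\rm (b)} and {\rm (c)} hold as well.
\end{theorem}

The converses do need an assumption on $H$. If $H$ is $K_4$ minus an edge, then every block of a graph in $\mc G_H$ is complete or a cycle \cite{DMS}, so $\mc G_H$ is clean although $H$ is not a cactus. We do not obtain a full classification for graphs $H$ that are not loose.

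The rest of this section proves the converses. Let $\mathbf w=w_1\cdots w_p$ be a word whose set of letters is $\{1,\ldots,n\}$. The graph $G(\mathbf w)$ consists of a stable set of \emph{hubs} $x_1,\ldots,x_n$ and $n$ pairwise anticomplete paths, the \emph{rows}, with $2p$ vertices each. In every row, the vertices in positions $2i-1$ and $2i$ are adjacent to $x_{w_i}$ and to no other hub. We give the \emph{label} $j$ to all vertices of $N[x_j]$. The graph $G(\mathbf w)$ has treewidth at least $n$. Moreover, in a triangle-free induced subgraph of $G(\mathbf w)$, every branch vertex is a hub.

We use three words. They come, respectively, from the Pohoata--Davies graphs, the occultations of \cite{BB,IX}, and the zigzag sequence of \cite{XVI}.
\begin{itemize}
\item Let $\mathbf a_n=1\,2\cdots n$.
\item Let $\mathbf o_1=1$. Obtain $\mathbf o_n$ from $\mathbf o_{n-1}$ by inserting $n$ at both ends and between every two consecutive letters.
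\item Let $\mathbf z(i,i)=i$ and $\mathbf z(i,i+1)=i\,(i+1)$. For $j\ge i+2$, let $\mathbf z(i,j)$ be the concatenation of $\mathbf z(i,j-1)$, the reverse of $\mathbf z(i+1,j-1)$, and $\mathbf z(i+1,j)$. Put $\mathbf z_n=\mathbf z(1,n)$.
\end{itemize}
The word $\mathbf z(i,j)$ starts with $i$, ends with $j$, and stays within $\{i,\ldots,j\}$. Its consecutive letters differ by at most one.

\begin{lemma}\label{lem:words}
There is $t\in\N$ such that the following hold for every $n\in\N$.
\begin{enumerate}[\rm (a)]
\item In $G(\mathbf a_n)$ and $G(\mathbf z_n)$, if $i<j<l$, then every connected set including $x_i$ and $x_l$ meets $N[x_j]$.
\item Let $J$ be an induced subgraph of $G(\mathbf o_n)$, and let $x_j$ be its hub of largest index. Then each component of $J\setminus N[x_j]$ has at most one hub, and has no cycles except triangles.
\item The graphs $G(\mathbf a_n)$, $G(\mathbf o_n)$ and $G(\mathbf z_n)$ are $t$-clean.
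\item Neither $G(\mathbf o_n)$ nor $G(\mathbf z_n)$ contains a $4$-array.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because labels of adjacent vertices differ by at most one. In $\mathbf o_n$, the letter $j$ appears between any two occurrences of letters smaller than $j$. Hence a subpath of a row that avoids $N[x_j]$ is joined to at most one hub of $J$, through one vertex or two adjacent vertices. This gives (b).

For (c), the three graphs contain no $K_4$. They contain no $K_{4,4}$, since only hubs have degree at least four. The pentagonal prism is cubic, planar and $3$-connected, and has treewidth four. For large $t$, the wall $W_{t\times t}$ contains a subdivision of it in which every edge is replaced by a path of length at least five. Thus every subdivision of $W_{t\times t}$, and also its line graph, contains a graph $J$ of treewidth at least four such that $J\setminus N[x]$ is connected for all $x\in J$. If one of our graphs contained $J$, then $J$ would include at least three hubs, because the rows form a forest. By (a) or (b), deleting the closed neighborhood of one of these hubs would separate two others, a contradiction.

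For (d), let $(S,\mc L)$ be a $4$-array. The vertices of $S$ have degree at least four, so they are hubs. First consider $G(\mathbf o_n)$, and let $x_j$ be the hub of largest index in the array. If $x_j\in V(\mc L)$, then some other path of $\mc L$ connects all of $S$ while avoiding $N[x_j]$. If $x_j\in S$, then two vertices of $S$ lie on the same side of $x_j$ in the aligned order, and a subpath of a member of $\mc L$ connects them while avoiding $N[x_j]$. Both cases contradict (b). For $G(\mathbf z_n)$ we use the following, which is essentially Lemma 3.1 of \cite{XVI}.

\sta{\label{st:zig}Let $a<b<c<d$, and let $F$ be an interval of $\mathbf z(i,j)$ whose end letters are $a$ and $d$, in either order, and whose other letters lie strictly between $a$ and $d$. Then $b,c,b$ is a subsequence of $F$.}

By induction on $j-i$, we may assume that $F$ lies in none of the three parts of $\mathbf z(i,j)$. Suppose that $F$ crosses the first junction. Then $j-1$ occurs twice in $F$, so $a<j-1<d$ and $d=j$. As $j$ occurs only in the third part, $F$ also crosses the second junction. Symmetrically, crossing the second junction forces $a=i$ and forces $F$ to cross the first. So $a=i$, $d=j$, and $i,j-1,i+1$ is a subsequence of $F$. Since letters change by at most one at a time, \eqref{st:zig} follows.

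\medskip
Now let $S=\{x_a,x_b,x_c,x_d\}$ in $G(\mathbf z_n)$, with $a<b<c<d$. Every path of $\mc L$ meets $N[x_j]$ for all $j\in\{a,\ldots,d\}$. The paths are anticomplete, so none of them includes such a hub $x_j$. Take $L\in\mc L$ and a minimal subpath of $L$ carrying both labels $a$ and $d$. This subpath has no hub, and so lies in a row. By \eqref{st:zig}, a neighbor of $x_c$ lies between two neighbors of $x_b$ on $L$, contrary to alignment.
\end{proof}

\begin{theorem}\label{thm:converse}
For every non-null loose graph $H$, the converses of Theorem~\ref{thm:main}{\rm (a)--(c)} hold.
\end{theorem}

\begin{proof}
Suppose that $H$ is not a cactus. Then it has a subgraph formed by three internally disjoint paths between two vertices. Since branch vertices are non-adjacent, this subgraph is induced and is a \emph{theta}, that is, a subdivision of $K_{2,3}$. Sintiari and Trotignon \cite{ST} constructed graphs of arbitrarily large treewidth that contain no theta and no triangle. These lie in $\mc G_H$. They are $t$-clean for some fixed $t$, since every large basic obstruction contains a theta or a triangle. They contain no $(3,3)$-constellation, since such a constellation contains a theta. So $H$ does not force constellations. This proves the converse of (a). By Theorems~\ref{thm:aakst} and~\ref{thm:xvi}, the same graphs show that Theorem~\ref{thm:minor} fails for $H$.

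Suppose next that $H$ forces arrays. Then $H$ is a cactus. We may assume that $H$ is not a disjoint union of paths, as otherwise any vertex is a center without heavy petals. By Lemma~\ref{lem:words}(c) and (d), for large $n$ both $G(\mathbf o_n)$ and $G(\mathbf z_n)$ contain subdivisions of $H$. These are triangle-free, so their branch vertices are hubs.

Let $H'$ be the subdivision in $G(\mathbf o_n)$, and let $x$ be its hub of largest index. The neighbors of $x$ have degree at most one in $H'\setminus\{x\}$, so $x$ is a center of $H'$ by Lemma~\ref{lem:words}(b). If $x$ is a vertex of $H$, it is a center of $H$. Otherwise $x$ subdivides an edge $uw$ of $H$. Every cycle through $x$, and every path through $x$ between two branch vertices, then includes $u$; so $u$ is a center of $H$. In either case $H$ has a center $v$.

Suppose that $v$ has three branched petals, and now let $H'$ be the subdivision in $G(\mathbf z_n)$. Then $v$ is a hub $x_i$, and three components of $H'\setminus\{v\}$ each include a hub and a neighbor of $v$. Two of these hubs, say $x_j$ and $x_l$, satisfy $i<j<l$ or $l<j<i$. The component including $x_l$, together with $v$, is connected and avoids $N[x_j]$. This contradicts Lemma~\ref{lem:words}(a), and proves the converse of (b).

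Finally, let $\mc G_H$ be clean. Then $H$ vacuously forces arrays, so it is a cactus with a center $v$. Also, $G(\mathbf a_n)$ contains a subdivision $H'$ of $H$ for large $n$. Suppose that $v$ has three heavy petals; then $v$ is a hub. Every cycle of $G(\mathbf a_n)$ with only one hub is a triangle, so each of the three corresponding components of $H'\setminus\{v\}$ includes a hub. We reach the same contradiction as before.
\end{proof}

\section{Dealing with ample constellations}\label{sec:deal}

Parts (b) and (c) of Theorem~\ref{thm:main} rely on the following.

\begin{theorem}\label{thm:deal}
Let $H$ have a center $c$ with at most two branched petals, and let $s\in\N$. There are $d,\sigma,\lambda\in\N$ such that every $d$-ample $(\sigma,\lambda)$-constellation contains an $s$-array or a subdivision of $H$. If $c$ has at most two heavy petals, then it always contains a subdivision of $H$.
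\end{theorem}

Let $(S,\mc L)$ be $d$-ample, let $S'\subseteq S$, and let $u,u'\in S'$, possibly equal. An \emph{$S'$-link from $u$ to $u'$} is a subpath of a member of $\mc L$ that has more than $d$ vertices, has one end adjacent to $u$ and the other to $u'$, and has its interior anticomplete to $S'$.

\begin{lemma}\label{lem:links}
Let $(S,\mc L)$ be a $d$-ample constellation with $|S|\ge s$, and let $L\in\mc L$. Then one of the following holds.
\begin{enumerate}[\rm (a)]
\item Some sequence of $s$ vertices of $S$ is aligned on a subpath of $L$.
\item There are $S'\subseteq S$ with $|S'|\ge|S|-2s$ and distinct $v,w_1,w_2\in S'$ such that $L$ includes $S'$-links from $v$ to each of $v$, $w_1$ and $w_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Walk along $L$, record the neighbor in $S$ of each vertex that has one, and merge consecutive equal entries. Let $u_1\cdots u_p$ be a minimal interval of this word in which all of $S$ occurs. Then $u_1$ and $u_p$ occur in it only once. If $u_1,\ldots,u_s$ are distinct, then (a) holds, so assume they are not.

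Call an index $i$ \emph{recurrent} if $u_i$ occurs again later, and at most $2s-i$ distinct letters lie between position $i$ and the next occurrence. Some $i\le s$ is recurrent. Take the least recurrent $i$; then $i\ge2$. Put $v=u_i$ and $w_1=u_{i-1}$. Let $j$ be the next position of $v$, and let $D=\{u_{i+1},\ldots,u_{j-1}\}$. Thus $1\le|D|\le2s-i$.

Let $w_2$ be the first letter after position $i$ that is not in $D\cup\{v\}$. It exists because $u_p$ occurs only once. If $w_1\in D\cup\{w_2\}$, then only letters of $D\cup\{v\}$ lie between position $i-1$ and the next occurrence of $w_1$. This would make $i-1$ recurrent. So $v,w_1,w_2$ are distinct vertices of $S'=S\setminus D$. After the letters of $D$ are erased, each of $w_1v$, $vv$ and $vw_2$ appears as a consecutive pair. The three corresponding subpaths of $L$ have more than $d$ vertices by ampleness; for $vv$, use that the subpath includes a neighbor of a vertex of $D$. Hence (b) holds.
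\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deal}]
Let $h=|V(H)|$. We may assume that $s\ge h+3$. Put $d=h+1$ and $\sigma=3s$. For large $\lambda$, there are $s$ paths of the constellation that satisfy the same outcome of Lemma~\ref{lem:links}, with the same sequence in (a) or the same $S',v,w_1,w_2$ in (b). Let $K$ consist of $c$ and the branch vertices of $H$.

In case (a) we have an $s$-array, so we need only continue if $c$ has at most two heavy petals. Then add to $K$ one vertex from each heavy petal that is not branched. Let $S'$ be the set of terms of the aligned sequence, and let $w_1,v,w_2$ be three consecutive terms.

In both cases, each component of $H\setminus\{c\}$ has at most one vertex in $K$, and at most two petals meet $K$. Map $K$ injectively into $S'$, sending $c$ to $v$ and the vertices of $K$ in petals into $\{w_1,w_2\}$. A \emph{thread} is an edge of $H[K]$, or a component of $H\setminus K$ together with its edges to $K$. Such a component is a path with at most two edges to $K$, attached at its ends. There are at most $h+2$ threads. A thread attached to $K$ at both ends joins $c$ to a vertex of $K$ in a petal, or joins $c$ to itself; the latter does not occur in case (a).

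Assign to each thread its own path among the $s$ chosen ones. Represent a thread attached at both ends by an $S'$-link between the appropriate vertices. Each chosen path includes an $S'$-link starting from any prescribed vertex of $S'$, and links have at least $h+2$ vertices. So a thread attached at one end can be represented by an initial segment of a link, and an unattached thread by a segment of the interior of a link. These paths and the image of $K$ induce a subdivision of $H$.
\end{proof}

\section{Splitting a linkage}\label{sec:split}

A \emph{linkage} is a set $\mc P$ of disjoint paths, each with an orientation; one-vertex paths are allowed. Let $A(\mc P)$ and $B(\mc P)$ be the sets of first and last vertices, and put $\mc P^\circ=V(\mc P)\setminus B(\mc P)$. We write $u^+$ and $u^-$ for the successor and predecessor of $u$ on its path. A linkage is \emph{plain} if its paths are pairwise anticomplete.

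A \emph{rerouting} of $\mc P$ is a linkage $\mc Q$, of any size, such that
\[
V(\mc Q)\subseteq V(\mc P),\qquad V(\mc Q)\cap A(\mc P)=A(\mc Q),\qquad V(\mc Q)\cap B(\mc P)=B(\mc Q).
\]
Let $\nu(\mc P)$ be the largest size of a plain rerouting. Subsets are reroutings, a rerouting of a rerouting is a rerouting, and rerouting does not increase $\nu$. Given disjoint connected subsets of $V(\mc P)$ that each meet $A(\mc P)$ and $B(\mc P)$, we obtain a rerouting by taking a shortest path from $A(\mc P)$ to $B(\mc P)$ in each. In particular, at most $\nu(\mc P)$ such sets are pairwise anticomplete.

For a function $f:\N\to\N$, we call $\mc P$ \emph{$f$-rigid} if there is $\kappa\in\N$ with $\nu(\mc P)\le\kappa$ and $|\mc P|\ge f(\kappa)$.

A \emph{cut} of $\mc P$ is a set $S$, consisting of one vertex from each path, such that the vertices strictly before $S$ are anticomplete to those strictly after $S$. It divides $\mc P$ into linkages $\mc P^-$ and $\mc P^+$ with $B(\mc P^-)=S=A(\mc P^+)$. The following are immediate.
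\begin{enumerate}[(C1)]
\item Concatenating paths of a rerouting of $\mc P^-$ with paths of a rerouting of $\mc P^+$, at common ends in $S$, gives a rerouting of $\mc P$. It is plain if both reroutings are plain.
\item We have $\nu(\mc P)\le\nu(\mc P^+)$, as one sees by following each path of a plain rerouting from its last vertex in $S$.
\end{enumerate}
If a path in $V(\mc P^-)$ meets $S$ precisely in its last vertex, then its \emph{extension} is the path obtained by continuing along $\mc P^+$ to $B(\mc P)$.

Call $\mc P$ \emph{tight} if no rerouting of the same size has fewer vertices. Every linkage has a tight rerouting of the same size. The next lemma says that a tight linkage can be swept by cuts. It is a variant of a lemma of Robertson and Seymour on unique linkages; see \cite{CT}.

\begin{lemma}\label{lem:clock}
For every tight linkage $\mc P$ there is a map $\alpha:V(\mc P)\to\N\cup\{0\}$ that is zero on $A(\mc P)$, increases strictly along each path, and satisfies $\alpha(v)\le\alpha(u^+)$ whenever $u\in\mc P^\circ$ is adjacent to $v\in V(\mc P)$.
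\end{lemma}

\begin{proof}
We define $\alpha$ in steps. At each stage its domain $X$ consists of a cut $S$ and all vertices before $S$. Initially $X=S=A(\mc P)$.

Suppose that $X\ne V(\mc P)$ at the start of step $i\ge1$. Form a digraph on $S\setminus B(\mc P)$, with an arc from $u$ to $u'$ if $u$ has a neighbor outside $X$ on the path of $u'$. Call such a neighbor a \emph{witness} for the arc. Let $K$ be a strong component that no arc leaves.

\sta{\label{st:sink}Every neighbor $v\in V(\mc P)\setminus X$ of a vertex $u\in K$ is the successor of a vertex of $K$.}

The vertex $v$ lies on the path of some $w\in K$. Suppose that $v\ne w^+$. Then $w\ne u$, as paths are induced, and the arc $uw$ lies in a directed cycle. Choose a witness for each arc of this cycle, using $v$ for $uw$. For each arc $yy'$ of the cycle, join the path of $y$ up to $y$ with the path of $y'$ from the witness onwards. Together with the paths not involved in the cycle, this gives $|\mc P|$ disjoint connected sets that meet $A(\mc P)$ and $B(\mc P)$ and avoid $w^+$. This contradicts tightness and proves \eqref{st:sink}.

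\medskip
Set $\alpha(u^+)=i$ for all $u\in K$. By \eqref{st:sink}, replacing the vertices of $K$ by their successors turns $S$ into a new cut, and every neighbor in $V(\mc P)$ of a vertex of $K$ now has value at most $i$. Each $u\in\mc P^\circ$ belongs to $K$ at step $\alpha(u^+)$, so the lemma follows.
\end{proof}

Here is the first of the two operations.

\begin{theorem}\label{thm:split}
For all $\kappa,q,t\in\N$ and $g:\N\to\N$, there is $k\in\N$ with the following property. Let $\mc P$ be a linkage in a $t$-tidy graph with $|\mc P|\ge k$ and $\nu(\mc P)\le\kappa$. Then $\mc P$ has vertex-disjoint reroutings $\mc Q$ and $\mc R$, and $\mc R$ has a cut, such that $|\mc Q|=q$, the linkage $\mc R^-$ is $g$-rigid, and $(\mc R^-)^\circ$ is anticomplete to $V(\mc Q)$.
\end{theorem}

\begin{proof}
Let $n_t=\max\{\kappa+1,\,t(q+t+1)\}$. For $a=t,\ldots,1$, let
\[
r_a=\max\{t,\,g(\rho(n_a))\},\qquad n_{a-1}=2\max\{n_a,\,4^{n_t}r_a\}.
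\]
We show that $k=\rho(n_0)$ works.

We may assume that $\mc P$ is tight. Take $\alpha$ from Lemma~\ref{lem:clock}. For $i\ge0$, let $S_i$ consist of the last vertex with $\alpha\le i$ on each path. Then $S_i$ is a cut, $S_0=A(\mc P)$, and $S_i=B(\mc P)$ for large $i$. For $P\in\mc P$ and $i\le j$, let $P[i,j]$ be the subpath of $P$ from $S_i$ to $S_j$. We use the same notation for subsets of $\mc P$. Note that $P[i,j+1]$ has at most one more vertex than $P[i,j]$.

We construct integers $0=\tau_0\le\cdots\le\tau_t$ and, for each $a$, a plain rerouting $\mc L_a$ of $\mc P[0,\tau_a]$ of size $n_a$. By Lemma~\ref{lem:ramsey}(a), there is a stable set of size $n_0$ in $A(\mc P)$; this gives $\mc L_0$.

Given $\mc L_{a-1}$, divide the $n_{a-1}$ paths of $\mc P$ that meet $B(\mc L_{a-1})$ into two equal halves. For either half $\mc T$, the number $\nu(\mc T[\tau_{a-1},i])$ is at least $n_a$ when $i=\tau_{a-1}$. By (C1), it is at most $\kappa<n_a$ when $i$ is large. Let $\tau_a$ be the largest $i$ for which it is at least $n_a$ for both halves. Name the halves $\mc T_a$ and $\mc T'_a$ so that $\nu(\mc T_a[\tau_{a-1},\tau_a+1])<n_a$. Each path gains at most one vertex in that last step, so Lemma~\ref{lem:ramsey}(a) yields:

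\sta{\label{st:window}We have $\nu(\mc T_a[\tau_{a-1},\tau_a])<\rho(n_a)$.}

Obtain $\mc L_a$ by concatenating paths of $\mc L_{a-1}$ with a plain rerouting of $\mc T'_a[\tau_{a-1},\tau_a]$ of size $n_a$. This finishes the construction.

The sets $\mc T_1,\ldots,\mc T_t$ are disjoint. For $P\in\mc T_a$, let $L_P$ be the path of $\mc L_{a-1}$ ending on $P$, let $R_P$ be its extension to $B(\mc P)$, and let $M_P$ be the interior of $P[\tau_{a-1},\tau_a]$. The extensions of the paths of $\mc L_a$ lie in the union of the extensions of those paths of $\mc L_{a-1}$ that end on $\mc T'_a$. Consequently, the extensions of the paths of $\mc L_t$ are disjoint from every $R_P$.

By the pigeonhole principle, there is $\mc U_a\subseteq\mc T_a$ of size $r_a$ such that all $L_P$ with $P\in\mc U_a$ touch the same paths of $\mc L_t$, and all $M_P$ with $P\in\mc U_a$ touch the same paths of $\mc L_t$.

\sta{\label{st:miss}For some $a$, there are $q$ paths of $\mc L_t$ that are anticomplete to $L_P\cup M_P$ for all $P\in\mc U_a$.}

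For each $a$, let $M_a=M_P$ for one $P\in\mc U_a$. This set is connected or empty, and lies strictly between the cuts $S_{\tau_{a-1}}$ and $S_{\tau_a}$. So $M_1,\ldots,M_t$ are pairwise anticomplete. By tidiness, fewer than $t$ paths of $\mc L_t$ touch all of them. Hence some $M_a$ is anticomplete to at least $q+t$ paths of $\mc L_t$. The paths $L_P$ with $P\in\mc U_a$ are pairwise anticomplete, and there are at least $t$ of them. So, again by tidiness, fewer than $t$ paths of $\mc L_t$ touch them. Discarding those paths proves \eqref{st:miss}.

\medskip
Let $\mc Q$ consist of the extensions of the paths given by \eqref{st:miss}. Let $\mc R=\{R_P:P\in\mc U_a\}$, with the cut $S_{\tau_a}\cap V(\mc R)$. Applying (C2) to $\mc R^-$ at $S_{\tau_{a-1}}$, and then \eqref{st:window}, gives $\nu(\mc R^-)\le\rho(n_a)$. As $|\mc R^-|=r_a$, the linkage $\mc R^-$ is $g$-rigid. The set $(\mc R^-)^\circ$ is anticomplete to the $q$ chosen paths by \eqref{st:miss}. It lies strictly before $S_{\tau_t}$, so it is also anticomplete to the remaining vertices of their extensions.
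\end{proof}

Applying Theorem~\ref{thm:split} again inside $\mc Q$, we obtain the following by induction on $m$.

\begin{lemma}\label{lem:many}
For all $\kappa,m,t\in\N$ and $g:\N\to\N$, there is $k\in\N$ with the following property. Let $\mc P$ be a linkage in a $t$-tidy graph with $|\mc P|\ge k$ and $\nu(\mc P)\le\kappa$. Then $\mc P$ has pairwise vertex-disjoint reroutings $\mc R_1,\ldots,\mc R_m$, each with a cut, such that every $\mc R_a^-$ is $g$-rigid, and $(\mc R_a^-)^\circ$ is anticomplete to $V(\mc R_b)$ whenever $a<b$.
\end{lemma}

\section{Obtaining a broom}\label{sec:broom}

A linkage $\mc F$ is \emph{rooted at} a vertex $z\notin V(\mc F)$ if the set of neighbors of $z$ in $V(\mc F)$ is exactly $A(\mc F)$. A \emph{broom} in a linkage $\mc P$ is a pair $(Q,\mc F)$ such that:
\begin{enumerate}[(B1)]
\item $Q$ is a path in $\mc P^\circ$ that meets $A(\mc P)$ precisely in its first vertex;
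\item $\mc F$ is a linkage in $V(\mc P)\setminus A(\mc P)$ with $V(\mc F)\cap B(\mc P)=B(\mc F)$; and
\item $\mc F$ is rooted at the last vertex $z$ of $Q$, and $V(\mc F)$ is anticomplete to $Q\setminus\{z\}$.
\end{enumerate}
Its \emph{size} is $|\mc F|$. A broom in a rerouting of $\mc P$ is also a broom in $\mc P$. The second operation is as follows.

\begin{theorem}\label{thm:broom}
For all $t\in\N$ and $g:\N\to\N$, there is $f:\N\to\N$ such that every $f$-rigid linkage in a $t$-tidy graph has a broom $(Q,\mc F)$ in which $\mc F$ is $g$-rigid.
\end{theorem}

We first find large brooms without regard to rigidity.

\begin{lemma}\label{lem:degree}
Let $r,t\in\N$ and $R=\rho(\rho(2r))+1$. Let $\mc P$ be a tight linkage in a $t$-tidy graph. If an interior vertex $z$ of a path of $\mc P$ has neighbors in the interiors of $R$ paths of $\mc P$, then $\mc P$ has a broom of size $r$.
\end{lemma}

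\begin{proof}
Take $\alpha$ from Lemma~\ref{lem:clock}. We use it in the following form.

\sta{\label{st:past}If $v\in V(\mc P)$ has a neighbor strictly before $u$ on the path of $u$, then $\alpha(v)\le\alpha(u)$.}

Suppose that some $u\in\mc P^\circ$ has neighbors $v$ with $\alpha(v)>\alpha(u)$ on $r$ paths other than its own. Let $Q$ be the path of $u$ up to $u$. Let $\mc F$ consist of the final segments of those $r$ paths, each starting at the last neighbor of $u$. By \eqref{st:past}, this is a broom. So we may assume that no such $u$ exists.

Choose interior neighbors of $z$ on $R-1$ distinct paths not including $z$. Two applications of Lemma~\ref{lem:ramsey}(a) give $2r$ of them, say $p_1,\ldots,p_{2r}$, such that the sets $\{p_i^-,p_i\}$ are pairwise anticomplete. Number them so that $\alpha(p_1)$ is smallest. Let $D$ be the path of $p_1$ up to $p_1$. For $i\ge2$, let $F_i$ be the path of $p_i$ from $p_i$ onwards.

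Since $\alpha(p_i)>\alpha(p_1^-)$, statement \eqref{st:past} shows that $p_i$ has no neighbor in $D\setminus\{p_1^-,p_1\}$. So $p_i$ has no neighbor in $D$. Every other vertex of $F_i$ has value greater than $\alpha(p_1)$, so its only possible neighbor in $D$ is $p_1$. By our assumption, applied to $u=p_1$, fewer than $r$ of the paths $F_i$ touch $D$. Choose $r$ that do not, and shorten each to start at the last neighbor of $z$. Let $Q$ follow $D$ to the first neighbor of $z$ and then move to $z$. This gives a broom of size $r$.
\end{proof}

The next proof adapts the method of \cite{HNST}, which alternates contraction with Menger's theorem. We contract stars where they contract the edges of an induced matching.

\begin{lemma}\label{lem:broom}
For all $\kappa,r,t\in\N$, there is $k\in\N$ such that every linkage $\mc P$ in a $t$-tidy graph with $|\mc P|\ge k$ and $\nu(\mc P)\le\kappa$ has a broom of size $r$.
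\end{lemma}

\begin{proof}
Take $d\in\N$ such that $t$-tidy graphs are $d$-degenerate. Take $R$ from Lemma~\ref{lem:degree}, and $C$ from Theorem~\ref{thm:menger} for $\Delta=4d$. Put $n=\rho(\rho(\kappa+1))$ and $k=R^{2d}(C+1)n$. Suppose that $\mc P$ has no broom of size $r$.

Let $U=V(\mc P)\setminus(A(\mc P)\cup B(\mc P))$. In any rerouting, the interior vertices of the paths are exactly its vertices in $U$. The edges with both ends in $U$ can be partitioned into $d$ forests, and hence into sets $E_1,\ldots,E_{2d}$, each forming a vertex-disjoint union of stars. Put $\mc P_0=\mc P$.

\sta{\label{st:stars}For $j=1,\ldots,2d$, there is a rerouting $\mc P_j$ of $\mc P_{j-1}$ with $|\mc P_j|\ge|\mc P_{j-1}|/R$ such that no edge of $E_j$ joins two distinct paths of $\mc P_j$.}

Let $\mc P'$ be a tight rerouting of $\mc P_{j-1}$ of the same size. Call the components of the graph on $V(\mc P')$ formed by the edges of $E_j$ \emph{cells}. Each cell is a single vertex or a star inside $U$. By Lemma~\ref{lem:degree}, it meets at most $R$ paths of $\mc P'$. In the subgraph induced by $V(\mc P')$, contract every cell to a vertex. A set of cells that separates the cells meeting $A(\mc P')$ from those meeting $B(\mc P')$ must meet every path of $\mc P'$, and so has size at least $|\mc P'|/R$. By Menger's theorem, there are at least $|\mc P'|/R$ disjoint connected unions of cells, each meeting $A(\mc P')$ and $B(\mc P')$. A rerouting with one path in each of them satisfies \eqref{st:stars}.

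\medskip
Paths are induced, so each vertex is incident with at most two edges of $E_j$ inside $V(\mc P_j)$. Therefore $U\cap V(\mc P_{2d})$ induces a graph of maximum degree at most $4d$. Also, $|\mc P_{2d}|\ge(C+1)n$.

If $n$ paths of $\mc P_{2d}$ have at most two vertices, then two applications of Lemma~\ref{lem:ramsey}(a) give $\nu(\mc P)>\kappa$. So at least $Cn$ paths have non-empty interior. By Theorem~\ref{thm:menger}, there are $n$ pairwise anticomplete paths in $U\cap V(\mc P_{2d})$ from the second vertices of these paths to their penultimate vertices. Add to each the predecessor of its first vertex and the successor of its last vertex, taken in $\mc P_{2d}$. By two applications of Lemma~\ref{lem:ramsey}(a), some $\kappa+1$ of the resulting sets are pairwise anticomplete. Again $\nu(\mc P)>\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broom}]
Given $\kappa$, let $m=\rho(\kappa+1)$ and $r=g(\rho(m))$. By Lemma~\ref{lem:broom}, there is a function $g'$ such that every $g'$-rigid linkage in a $t$-tidy graph has a broom of size $r$. Let $f(\kappa)$ be given by Lemma~\ref{lem:many} for $\kappa,m,t,g'$.

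Let $|\mc P|\ge f(\kappa)$ and $\nu(\mc P)\le\kappa$, and take $\mc R_1,\ldots,\mc R_m$ from Lemma~\ref{lem:many}. Each $\mc R_a^-$ has a broom of size $r$. Replace the paths of its linkage by their extensions in $\mc R_a$. The added vertices lie strictly after the cut, so the result is a broom $(Q_a,\mc F_a)$ in $\mc R_a$, and hence in $\mc P$. Since $Q_a\subseteq(\mc R_a^-)^\circ$, the paths $Q_1,\ldots,Q_m$ are pairwise anticomplete.

If $\nu(\mc F_a)\le\rho(m)$ for some $a$, then $\mc F_a$ is $g$-rigid and we are done. Otherwise, Lemma~\ref{lem:ramsey}(b) gives pairwise anticomplete paths $F_1,\ldots,F_m$, where $F_a$ runs from $A(\mc F_a)$ to $B(\mc F_a)$ inside $V(\mc F_a)$. By Lemma~\ref{lem:ramsey}(a), some $\kappa+1$ of the sets $Q_a\cup F_a$ are pairwise anticomplete. Each of them is connected and meets $A(\mc P)$ and $B(\mc P)$, contrary to $\nu(\mc P)\le\kappa$.
\end{proof}

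\section{Obtaining a cactus}\label{sec:cactus}

To prove Theorem~\ref{thm:minor} we need a rigid linkage to start from. The last step of the following proof is modeled on the treatment of strong blocks in \cite{XVII,XVIII}.

\begin{lemma}\label{lem:start}
For all $t\in\N$ and $f:\N\to\N$, there is $m\in\N$ such that every $t$-tidy graph with a $K_m$ minor has an $f$-rigid linkage.
\end{lemma}

\begin{proof}
Choose $n$ so that every $4$-coloring of the triples of an $n$-set has a monochromatic subset of size $2t+1$. Put
\[
\kappa=\rho\bigl(\tbinom n2\bigr),\qquad k=f(\kappa),\qquad K=n^2k,\qquad p=K^{n(K+1)},\qquad m=\rho(n)+p.
\]
Let $Y_1,\ldots,Y_{\rho(n)},Z_1,\ldots,Z_p$ be disjoint, pairwise touching, connected sets.

\sta{\label{st:block}There are pairwise anticomplete connected sets $X_1,\ldots,X_n$ and, for all $i<j$, a linkage $\mc P_{ij}$ of size $k$ whose first vertices have neighbors in $X_i$ and whose last vertices have neighbors in $X_j$, such that all the sets $X_i$ and $V(\mc P_{ij})$ are disjoint.}

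For each $Y_a$, take a rooted breadth-first spanning tree of $Y_a$. Attach one vertex of each $Z_l$ to it as a leaf, using an edge of the graph, and delete the vertices of $Y_a$ that have no such leaf below them. The resulting tree has $p$ leaves. So either it has a vertex with at least $K$ children, or some path from the root has $n(K+1)$ \emph{forks}, meaning vertices with at least two children.

If the first alternative holds for every $a$, choose $n$ pairwise non-adjacent such vertices, from different trees, as the sets $X_i$. Otherwise, some $Y_a$ includes a path of its tree with $n(K+1)$ forks. This path is induced because the tree is breadth-first. Let $X_1,\ldots,X_n$ be pairwise anticomplete subpaths of it with $K$ forks each.

In both cases, each $X_i$ has $K$ disjoint \emph{legs}: routes in the tree from a child of a vertex of $X_i$ down to a leaf, avoiding $X_1\cup\cdots\cup X_n$. (In the second case, use children off the long path.) Greedily choose $(n-1)k$ legs for each $i$, so that no two chosen legs end in the same $Z_l$. Enlarge each by the set $Z_l$ in which it ends. The enlarged legs are disjoint, connected and pairwise touching. For all $i<j$, pair $k$ enlarged legs of $X_i$ with $k$ of $X_j$, using each leg once. The union of each pair includes a path from a neighbor of $X_i$ to a neighbor of $X_j$. This proves \eqref{st:block}.

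\medskip
If $\nu(\mc P_{ij})\le\kappa$ for some $i<j$, we are done. Otherwise, Lemma~\ref{lem:ramsey}(b) gives pairwise anticomplete paths $P_{ij}\subseteq V(\mc P_{ij})$, where $P_{ij}$ touches $X_i$ and $X_j$. Color each triple $i<j<l$ by the first of these options that applies: $X_i$ touches $P_{jl}$; $X_j$ touches $P_{il}$; $X_l$ touches $P_{ij}$; none of these. We may assume that $\{1,\ldots,2t+1\}$ is monochromatic.

Each color gives $K_{t,t}$ as an induced minor. Let $l$ range over $t+2,\ldots,2t+1$. For the first color, use $X_1,\ldots,X_t$ and the paths $P_{t+1,l}$; the third color is symmetric. For the second, use $X_2,\ldots,X_{t+1}$ and the paths $P_{1l}$. For the fourth, use the sets $X_i\cup\bigcup_lP_{il}$ with $i\le t$ and the sets $X_l$. This contradicts tidiness.
\end{proof}

Fix $t\in\N$. Let $H$ be a connected graph with vertices $u,v$, possibly equal, and let $\mc P$ be a linkage rooted at $x$. Every rerouting of $\mc P$ is also rooted at $x$, and so is $\mc P^-$ for every cut.

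A \emph{copy of $(H,u,v)$ in $\mc P$} is a pair $(Z,y)$, with $Z\subseteq\mc P^\circ$ and $y\in Z\cup\{x\}$, such that $Z\cup\{x\}$ induces a subdivision of $H$ in which $x$ represents $u$ and $y$ represents $v$. An \emph{exit} of this copy is a linkage $\mc Q$ in $V(\mc P)$, rooted at $y$, such that $V(\mc Q)\cap B(\mc P)=B(\mc Q)$ and $V(\mc Q)$ is anticomplete to $(Z\cup\{x\})\setminus\{y\}$.

Call $(H,u,v)$ \emph{good} if for every $g:\N\to\N$ there is $f:\N\to\N$ such that every $f$-rigid rooted linkage in a $t$-tidy graph has a copy of $(H,u,v)$ with a $g$-rigid exit.

\begin{theorem}\label{thm:good}
For every connected cactus $H$ and every $u\in V(H)$, the triple $(H,u,u)$ is good.
\end{theorem}

\begin{proof}
We establish four ways of producing good triples.

\sta{\label{st:edge}If $H$ is a single edge $uv$, then $(H,u,v)$ is good.}

Indeed, a broom $(Q,\mc F)$ in which $Q$ ends at $z$ gives the copy $(Q,z)$ with exit $\mc F$. So \eqref{st:edge} follows from Theorem~\ref{thm:broom}.

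\sta{\label{st:series}Let $(H_1,u_1,v_1)$ and $(H_2,u_2,v_2)$ be good. Obtain $H$ from the disjoint union of $H_1$ and $H_2$ by identifying $v_1$ with $u_2$. Then $(H,u_1,v_2)$ is good.}

Given $g$, let $f_2$ be the function provided by the second triple for $g$, and let $f_1$ be the function provided by the first triple for $f_2$. An $f_1$-rigid rooted linkage has a copy $(Z_1,y_1)$ of the first triple with an $f_2$-rigid exit. That exit has a copy $(Z_2,y_2)$ of the second triple with a $g$-rigid exit $\mc Q$. Then $(Z_1\cup Z_2,y_2)$ is a copy of $(H,u_1,v_2)$ with exit $\mc Q$. This proves \eqref{st:series}.

\sta{\label{st:return}Suppose that, for some $f_0$, every $f_0$-rigid rooted linkage in a $t$-tidy graph has a copy of $(H,u,u)$. Then $(H,u,u)$ is good. In particular, if $(H,u,v)$ is good, then so is $(H,u,u)$.}

Given $g$ and $\kappa$, let $f(\kappa)$ come from Theorem~\ref{thm:split}, applied with $q=g(\kappa)$ and the function $f_0$. Given an $f$-rigid rooted linkage, take $\mc Q$ and $\mc R$ from that theorem, and find a copy of $(H,u,u)$ in $\mc R^-$. Then $\mc Q$ is a $g$-rigid exit for it. This proves \eqref{st:return}.

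\sta{\label{st:close}Let $(H,u,v)$ be good, with $u$ and $v$ distinct and non-adjacent. Then $(H+uv,u,u)$ is good.}

Choose $f_1$ so that every $f_1$-rigid rooted linkage in a $t$-tidy graph has a copy of $(H,u,v)$ with a non-empty exit. Given $\kappa$, let $m=\rho(\kappa+1)$, and let $f_0(\kappa)$ be given by Lemma~\ref{lem:many} for $\kappa,m,t,f_1$. Let $\mc P$ be rooted at $x$, with $|\mc P|\ge f_0(\kappa)$ and $\nu(\mc P)\le\kappa$. By \eqref{st:return}, it suffices to find a copy of $(H+uv,u,u)$ in $\mc P$.

Take $\mc R_1,\ldots,\mc R_m$ from Lemma~\ref{lem:many}. In each $\mc R_a^-$, find a copy $(Z_a,y_a)$ of $(H,u,v)$ with a non-empty exit. Extend one path of the exit along $\mc R_a^+$. Let $e_a\in B(\mc P)$ be the last vertex of this extension, and let $T_a$ be the rest of it, possibly empty. Then $T_a$ is anticomplete to $Z_a\setminus\{y_a\}$.

Take a path from $x$ to $y_a$ in $Z_a\cup\{x\}$, delete $x$, and add $T_a$; call the resulting set $X_a$. It is a connected subset of $\mc R_a^\circ$ that meets $A(\mc P)$ and includes a neighbor of $e_a$. If the sets $X_a$ were pairwise anticomplete, then by Lemma~\ref{lem:ramsey}(a) so would be $\kappa+1$ of the sets $X_a\cup\{e_a\}$, which is impossible. So $X_a$ touches $X_b$ for some $a<b$.

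As $Z_a$ is anticomplete to $V(\mc R_b)$, it is $T_a$ that touches $X_b$. Thus $T_a\cup X_b$ is a connected subset of $\mc P^\circ\setminus Z_a$. It is anticomplete to $Z_a\setminus\{y_a\}$, and it includes neighbors of both $x$ and $y_a$. The vertices $x$ and $y_a$ are non-adjacent, so some path from $x$ to $y_a$ has its interior in $T_a\cup X_b$. Adding this interior to $Z_a$ gives the required copy. This proves \eqref{st:close}.

\medskip
We now use induction on $|V(H)|$. If $H$ has one vertex, then $\mc P$ is itself an exit of the copy $(\varnothing,x)$. If $u$ is a cut vertex, then $H$ is the union of two smaller connected cacti sharing only $u$, and \eqref{st:series} applies. Otherwise $u$ lies in a unique block, which is an edge or a cycle.

If this block is an edge $uv$, then $(H\setminus\{u\},v,v)$ is good by induction, and we apply \eqref{st:edge}, \eqref{st:series} and \eqref{st:return}. Suppose it is a cycle with vertices $u,v_1,\ldots,v_l$ in order. Delete the edges of the cycle, and let $H_i$ be the component including $v_i$. Each $(H_i,v_i,v_i)$ is good by induction. Using \eqref{st:edge} and \eqref{st:series}, combine in order the edge $uv_1$, the graph $H_1$, the edge $v_1v_2$, and so on up to $H_l$. This shows that $(H-uv_l,u,v_l)$ is good. By \eqref{st:close}, so is $(H,u,u)$.
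\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Adding a vertex with one neighbor in each component, we may assume that $H$ is connected. By Theorem~\ref{thm:good}, there is $g$ such that every $t$-tidy graph with a $g$-rigid rooted linkage contains a subdivision of $H$. Take $f$ from Theorem~\ref{thm:broom} for $g$, and $m$ from Lemma~\ref{lem:start} for $f$. A $t$-tidy graph with a $K_m$ minor has an $f$-rigid linkage. Hence it has a $g$-rigid rooted linkage, and so contains a subdivision of $H$.
\end{proof}

\section{The end}\label{sec:end}

It remains to deduce the main result, whose part (a) is Theorem~\ref{thm:grid}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a cactus and let $d,\sigma,\lambda,t\in\N$. Take $t'\ge t$ from Theorem~\ref{thm:xvi} for $d$-ample $(\sigma,\lambda)$-constellations, and take $m$ from Theorem~\ref{thm:minor} for $H$ and $t'$. Let $G\in\mc G_H$ be $t$-clean and of sufficiently large treewidth. By Theorem~\ref{thm:aakst}, $G$ has a $K_m$ minor. Since $G$ contains neither $K_{t'+1}$ nor a subdivision of $H$, it has $K_{t',t'}$ as an induced minor. So $G$ contains a $d$-ample $(\sigma,\lambda)$-constellation.

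Taking $\sigma=\lambda=s$ proves (a). For (b) and (c), take $d,\sigma,\lambda$ from Theorem~\ref{thm:deal}. In (b), the constellation then contains an $s$-array. In (c), it contains a subdivision of $H$, so no such $G$ exists and $\mc G_H$ is clean. The converses are Theorem~\ref{thm:converse}.
\end{proof}

To recover Theorem~\ref{thm:pinched}, let $H$ consist of $c$ cycles of length $h+2$ glued at a vertex. That vertex is a center with no branched petals. By Theorem~\ref{thm:main}(b), a $t$-clean $(c,h)$-pinched graph of sufficiently large treewidth contains a $cs$-array. Keep $s$ vertices of its stable set. As the graph is $(c,h)$-pinched, each of these vertices has consecutive neighbors at distance at least $h$ on at most $c-1$ paths. Discarding all such paths leaves at least $s$ paths, and hence an $(s,h)$-array.

\end{document}
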